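\documentclass[12pt]{article}
\usepackage{amsmath,amsfonts,amssymb,amsthm}
\newtheorem{proposition}{Proposition}[section]
\newtheorem{theorem}[proposition]{Theorem}
\newtheorem{corollary}[proposition]{Corollary}
\newtheorem{lemma}[proposition]{Lemma}
\newtheorem{remark}[proposition]{Remark}
\newtheorem{scenario}{Scenario}
\numberwithin{equation}{section}
\newcommand{\I}{{\bf 1}}
\newcommand{\R}{{\mathbb R}}
\newcommand{\N}{{\mathbb N}}
\newcommand{\Z}{{\mathbb Z}}
\newcommand{\BP}{\mathbb{P}}
\newcommand{\BE}{\mathbb{E}}
\newcommand{\dto}{\xrightarrow{d}}
\DeclareMathOperator{\card}{card}

\begin{document}

\title{On the Poisson limit for high level crossings\\ of general stationary Gaussian processes}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\begin{abstract}
\noindent
We consider a stationary Gaussian process with correlation function $r$ and a finite
intensity $\nu(b)$ of upcrossings of the level $b$. We ask when the upcrossings, on the
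time scale $1/\nu(b)$, become Poisson as $b\to\infty$. Sufficient conditions, such as
Berman's $r(t)\log t\to0$, are classical. Our main result is a converse that needs no
mixing or monotonicity assumption. Let $\gamma_*$ be the supremum of all $\gamma$ for
which $t^{\gamma|r(t)|}\to1$ in Ces\`aro mean. A Poisson or compound Poisson limit of
intensity one forces $\gamma_*\ge1$, while $\gamma_*>2$ is sufficient for a Poisson limit.
Both constants are optimal: for every value of $\gamma_*$ in $[1,2]$ the limit theorem can
hold and can fail. We also prove that the Poisson limit is equivalent to the exponential
limit law for the first crossing time, and that every subsequential limit is a Cox process
if $r(t)\to0$.
\end{abstract}

\section{Introduction}

We consider a centred stationary Gaussian process $X=(X_t)_{t\in\R}$ with continuous paths,
unit variance and correlation function $r$. Our only standing assumption is that
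$\lambda:=-r''(0)$ is finite and positive. This is exactly the case in which the point
process $N^b_+$ of upcrossings of a level $b$ has a finite and positive intensity. That
intensity is given by {\em Rice's formula} \cite{Rice},
\begin{align}\label{rice}
\nu(b)=\frac{\sqrt\lambda}{2\pi}\,e^{-b^2/2}.
\end{align}
Hence $M^b(s):=N^b_+(s/\nu(b))$, $s\ge0$, is a stationary point process of intensity $1$.

The use of Rice's formula in first passage problems rests on the expectation that $M^b$ is
nearly Poisson, or compound Poisson, when $b$ is large. Borovkov and Last \cite{BL08}
confirmed this for a class of piecewise-deterministic Markov processes. They proved a Rice
formula, later extended in \cite{BL12} and \cite{DM15}, and obtained geometrically compound
Poisson limits. In their setting, regeneration takes care of the dependence between distant
crossings. In the general theorem of \cite{LH90} a mixing hypothesis does so. This leaves
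the question of how much long-range dependence such a limit theorem can tolerate. We study
it for Gaussian processes, the classical model for results of this kind.

For Gaussian processes the Poisson limit goes back to Volkonskii and Rozanov \cite{VR61} and
to Cram\'er, see \cite{CL67}. Its standard form (\cite{Be71}, \cite{LLR83}; see \cite{Be64}
for sequences) assumes {\em Berman's condition}
\begin{align}\label{berman}
r(t)\log t\to0\quad\text{as $t\to\infty$}.
\end{align}
Mittal and Ylvisaker \cite{MY75} showed that the conclusion fails if $r(t)\log t$ has a
positive limit, or increases to infinity in a regular way. On the other hand \eqref{berman}
is not necessary, since $r$ may be large on a thin set of lags. Weaker sufficient
conditions were found by Leadbetter, Lindgren and Rootz\'en \cite{LLR78} and by Mittal
\cite{Mi79}. We know of no earlier necessary condition of comparable strength that applies
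to an arbitrary $r$.

Condition \eqref{berman} says that $t^{|r(t)|}\to1$. For $\gamma\ge0$ we consider its
averaged version
\begin{align}\label{Cg}
\lim_{L\to\infty}\frac1L\int_1^L t^{\gamma|r(t)|}\,dt=1,
\end{align}
which becomes stronger as $\gamma$ increases, and we put
$$
\gamma_*:=\sup\{\gamma\ge0:\text{\eqref{Cg} holds}\}\in[0,\infty].
$$

Our first result concerns the accuracy of Rice's formula. Suppose that the number of
upcrossings of a level $b\sim\sqrt{2\kappa\log L}$ during $[0,L]$, divided by its mean,
tends to $1$ in probability. We show that then $\gamma_*\ge\kappa$.

Our main result, Theorem \ref{main}, uses this to determine exactly what $\gamma_*$ says
about the Poisson limit. There are three scenarios.

\begin{scenario}\label{s1}\rm
If $\gamma_*<1$, then $M^b$ converges neither to the unit rate Poisson process nor to any
compound Poisson process of intensity $1$.
\end{scenario}

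\begin{scenario}\label{s2}\rm
If $\gamma_*>2$, then $M^b$ converges to the unit rate Poisson process.
\end{scenario}

\begin{scenario}\label{s3}\rm
For each value $\gamma_*\in[1,2]$ the Poisson limit holds for some processes and fails for
others, even if $r$ is smooth, non-negative and tends to $0$.
\end{scenario}

Scenario \ref{s2} is the continuous time form of a condition given for sequences in
\cite{LLR78}, see also Section 4.5 of \cite{LLR83}. Our proof of it follows the classical
lines. The new statements are Scenarios \ref{s1} and \ref{s3}. They show that the condition
of \cite{LLR78} is necessary up to a factor two in the exponent, and that this factor cannot
be reduced. We do not obtain a criterion in terms of $r$ that decides the cases within
Scenario \ref{s3}.

The reason for Scenario \ref{s1} is as follows. Given an upcrossing at time $t$, the process
looks like $X+b\,r(\cdot-t)$. If the number of crossings in $[0,L]$ is close to its mean, then
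this signal cannot be detected when it is added at a uniformly distributed time. One would
like to bound $\int_0^Lr^k$ by testing for the signal with a polynomial of degree $k$. But the
mean of a real polynomial can be far larger than its typical values when $k$ is large. We
therefore add an independent copy $\tilde X$ as an imaginary part and use the statistic
$\int_0^L(X_s+i\tilde X_s)^kds$, as in Bargmann's representation of Gaussian space \cite{Ba61}.
Rotation invariance and Jensen's formula then reduce the loss to a factor
$e^{\varepsilon k}$. The imaginary part doubles the variance, which accounts for the factor two.

The connection between random shifts and uniform integrability used here belongs to the
theory of Gaussian multiplicative chaos. Shamov \cite{Sh16} used random shifts to obtain
polynomial moments of a general covariance kernel. For logarithmic kernels, a factor two
between the $L^2$ and $L^1$ thresholds appears in Kahane's work \cite{Ka85}. Our examples for
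Scenario \ref{s3} are modelled on Derrida's random energy model \cite{De81} and on the
detection of sparse normal mixtures (\cite{In97}, \cite{DJ04}).

We also show that the Poisson limit is equivalent to the exponential limit law for the
first crossing time, and hence to the classical Gumbel law for the maximum. So the three
scenarios apply to these laws as well. If $r(t)\to0$, however slowly, then every
subsequential limit of $M^b$ is a Cox process. For these results we perturb $X$ by a small
independent copy. This idea is taken from the work of Biskup and Louidor \cite{BiLo16} on the
Gaussian free field, which builds on Liggett \cite{Li78}.

Section 2 fixes the notation and collects the classical facts that we need. Section 3 treats
the law of large numbers for crossings, and Section 4 the limit theorems. The examples are
constructed in the Appendix.

\section{Notation and basic properties of the process}

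Since $\lambda<\infty$, the function $r$ is twice continuously differentiable, with
$|r'|\le\sqrt\lambda$ and $|r''|\le\lambda$. Let $\dot X_t$ be the mean square derivative of $X$
at $t$ divided by $\sqrt\lambda$. Then $X_t$ and $\dot X_t$ are independent and standard normal.
Put
$$
r_t(s):=\BE X_sX_t=r(s-t),\qquad \dot r_t(s):=\BE X_s\dot X_t=-r'(s-t)/\sqrt\lambda .
$$
The process $X^t:=X-X_tr_t-\dot X_t\dot r_t$ is independent of $(X_t,\dot X_t)$. By
$g,g',g_0,g_1,\ldots$ we denote standard normal variables, and by $R$ a variable with
$\BP(R>x)=e^{-x^2/2}$, $x\ge0$. They are independent of each other and of all processes under
consideration. The letter $C$ stands for constants that may change from line to line.

We treat point processes as random measures and write $N^b_+(t):=N^b_+([0,t])$. The Lebesgue
measure of a set $U$ is $|U|$. Almost surely $X$ meets a given level only finitely often in
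bounded intervals, and crosses it each time, see \cite{CL67}. So the first crossing time
$T(b):=\inf\{t>0:X_t\ge b\}$ satisfies
\begin{align}\label{void}
|\BP(\nu(b)T(b)>s)-\BP(M^b(s)=0)|\le\BP(X_0\ge b)=o(\nu(b)),\quad b\to\infty.
\end{align}

We use three classical results. The first is Theorem 12.2.9 in \cite{LLR83} with $\alpha=2$: if
$r<1$ on $(0,h]$, then
\begin{align}\label{pick}
\BP\Big(\max_{0\le t\le h}X_t>b\Big)\sim h\nu(b)\quad\text{as $b\to\infty$}.
\end{align}
The second is the {\em normal comparison inequality}, Theorem 4.2.1 in \cite{LLR83}. Let
$\xi^0,\xi^1$ be centred Gaussian vectors with unit variances and correlations
$r^0_{ij},r^1_{ij}$, and put $\rho_{ij}:=\max\{|r^0_{ij}|,|r^1_{ij}|\}$. Then, for any vector $u$,
\begin{align}\label{comp}
\BP(\xi^1\le u)-\BP(\xi^0\le u)\le\frac1{2\pi}\sum_{i<j:\;r^1_{ij}>r^0_{ij}}
\frac{r^1_{ij}-r^0_{ij}}{(1-\rho_{ij}^2)^{1/2}}\exp\Big[-\frac{u_i^2+u_j^2}{2(1+\rho_{ij})}\Big].
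\end{align}
The case of an empty sum is {\em Slepian's inequality}. The third is the {\em Borell--TIS
inequality}, Theorem 2.1.1 in \cite{AT07}: the supremum $S$ of a bounded centred Gaussian family
with variances at most $v$ satisfies $\BP(S>\BE S+x)\le e^{-x^2/(2v)}$ for $x\ge0$.

The next statement is the well-known {\em Slepian model} for the process at an upcrossing, cf.\
Chapter 10 in \cite{LLR83}. We include a proof because we assume no more than $\lambda<\infty$.

\begin{proposition}\label{pslep}
Let $\xi$ be a centred random vector that is jointly Gaussian with $X$, and put
$\xi^{b,t}:=\xi+(b-X_t)\BE[\xi X_t]+(R-\dot X_t)\BE[\xi\dot X_t]$. Then, for measurable $f\ge0$,
\begin{align}\label{palm}
\BE N^b_+(L)f(\xi)=\nu(b)\int_0^L\BE f(\xi^{b,t})\,dt.
\end{align}
The same holds for the whole path $\xi=X$, with $X^{b,t}=X^t+br_t+R\dot r_t$.
\end{proposition}
{\sc Proof:} Both sides define finite measures, so it is enough to compare Laplace transforms.
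Thus let $\xi$ be real and $f(\xi)=\exp[\xi-\BE\xi^2/2]$. The function $h(t):=\BE\xi X_t$ is
continuously differentiable. By the Cameron--Martin formula, the left-hand side of \eqref{palm}
is the mean number of upcrossings of $b$ by $X+h$ in $[0,L]$. By Rice's formula for curves
(Section 13.2 in \cite{CL67}) it equals
$$
\int_0^L\frac1{\sqrt{2\pi}}\,e^{-(b-h(t))^2/2}\,\BE\big(\sqrt\lambda\,g+h'(t)\big)^+dt.
$$
With $y:=h'(t)/\sqrt\lambda$ we have $\BE f(\xi^{b,t})=e^{bh(t)-h(t)^2/2}\,\BE e^{Ry-y^2/2}$ and
$\BE e^{Ry-y^2/2}=\sqrt{2\pi}\,\BE(g+y)^+$. So the right-hand side has the same value. The last
assertion follows by a monotone class argument.\qed

\vspace{0.3cm}
For $L>0$ and even $k\ge2$ we put
$$
a_k(t):=\frac1L\int_0^Lr(s-t)^kds,\qquad a_k:=\frac1L\int_0^La_k(t)\,dt .
$$

\begin{lemma}\label{ldouble}
We have $a_k/4\le a_k(t)\le3a_k$ for all $t\in[0,L]$.
\end{lemma}
{\sc Proof:} For intervals $I,J$ let $B(I,J):=\int_I\int_Jr(s-t)^kds\,dt$. The function $r^k$ is
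non-negative and positive definite. By the Cauchy--Schwarz inequality, $B(I,J)\le B(I,I)$ if
$|I|=|J|$. Therefore
$$
L^2a_k\le4B([0,L/2],[0,L/2])\le4L\int_0^{L/2}r(s)^kds\le4L^2a_k(t)
$$
and
$$
L^2a_k(t)\le L\int_{-L}^Lr(s)^kds\le B([0,L],[-L,2L])\le3L^2a_k .\eqno\qed
$$

\section{Rice's formula and the law of large numbers}\label{slln}

This section is devoted to the following theorem.

\begin{theorem}\label{tlln}
Let $0<\kappa\le1$ and let $b=b(L)\sim\sqrt{2\kappa\log L}$ as $L\to\infty$. Assume that
$$
W_L:=\frac{N^b_+(L)}{\nu(b)L}\to1\quad\text{in probability}.
$$
Then
\begin{align}\label{strong}
\lim_{L\to\infty}\frac1L\int_0^LL^{\gamma|r(t)|}dt=1,\quad 0\le\gamma<\kappa .
\end{align}
In particular, $\gamma_*\ge\kappa$.
\end{theorem}

The proof needs four lemmas. The hypotheses of the theorem are in force throughout the
section, and $\tilde X$ is an independent copy of $X$. Since $\BE W_L=1$, we have
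$$
\Delta_L:=\BE|W_L-1|=2\BE(1-W_L)^+\to0 .
$$

\begin{lemma}\label{lshift}
Let $\theta,\varepsilon\in(0,1)$ and $\beta:=\theta b$. There is an $\eta>0$ such that, for all large
$L$, every measurable set $A$ of pairs of paths with $\BP((X,\tilde X)\in A)\le\eta$ satisfies
\begin{align}\label{shift}
\frac1L\int_0^L\BP((X+\beta r_t,\tilde X)\in A)\,dt\le\varepsilon .
\end{align}
\end{lemma}
{\sc Proof:} Put $G(x):=L^{-1}\int_0^L\exp[\beta x_t-\beta^2/2]dt$ and $B:=\{x:G(x)>c^2\}$, where
$c>0$. By the Cameron--Martin formula the left-hand side of \eqref{shift} equals
\begin{align}\label{3.3}
\BE G(X)\I\{(X,\tilde X)\in A\}\le c^2\eta+\BE G(X)\I_B(X).
\end{align}
The same formula gives $\BE G(X)\I_B(X)=\BE f(g,g')$, where
$$
f(y,y'):=\frac1L\int_0^L\BP(X^t+(\beta+y)r_t+y'\dot r_t\in B)\,dt\in[0,1].
$$
Let $\theta':=\sqrt{1-\theta^2}$ and $(\alpha,\alpha'):=(\theta'g,\theta R+\theta'g')$. The process
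$\theta X^{b,t}+\theta'\tilde X$ has the same law as $X^t+(\beta+\alpha)r_t+\alpha'\dot r_t$. Hence
\eqref{palm} and Markov's inequality yield
$$
\BE f(\alpha,\alpha')=\BE W_L\I_B(\theta X+\theta'\tilde X)\le\BP(X\in B)+\Delta_L\le c^{-2}+\Delta_L .
$$
The law of $(\alpha,\alpha')$ has a positive Lebesgue density and does not depend on $L$. Let $\phi$
be the density of the law of $(g,g')$ with respect to it. Then
$$
\BE G(X)\I_B(X)\le c\,\BE f(\alpha,\alpha')+\BP(\phi(g,g')>c)\le c^{-1}+c\Delta_L+\BP(\phi(g,g')>c).
$$
For a suitable $c$ this is at most $\varepsilon/2$ for all large $L$. It remains to take
$\eta:=\varepsilon/(2c^2)$ in \eqref{3.3}.\qed

\vspace{0.3cm}
The second lemma is an elementary inequality of Remez type. The unit circle carries its uniform
probability measure.

\begin{lemma}\label{lpol}
Let $p$ be a complex polynomial of degree at most $k$. Assume that $|p|\le1$ on the unit circle
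outside a set of measure at most $\varepsilon\le1/2$. Then $|p(0)|\le4^{\varepsilon k}$.
\end{lemma}
{\sc Proof:} We may assume that $|p(0)|>1$. Write $p(w)=c\prod_j(w-w_j)$ and let $m$ be the mean of
$\log|p|$ over the circle. By Jensen's formula,
$$
m=\log|c|+\sum_j\log\max\{1,|w_j|\}\ge\log|p(0)|>0 .
$$
On the circle $|w-w_j|\le2\max\{1,|w_j|\}$, so that $\log|p|\le m+k\log2$ there. Hence
$m\le\varepsilon(m+k\log2)$, which gives $m\le2\varepsilon k\log2$.\qed

\vspace{0.3cm}
The next lemma is the main step.

\begin{lemma}\label{lexp}
For $0\le\gamma<\kappa$ we have $\limsup_{L\to\infty}L^{-1}\int_0^LL^{\gamma|r(t)|}dt<\infty$.
\end{lemma}
{\sc Proof:} Choose $\theta\in(0,1)$ and $\varepsilon\in(0,1/2)$ such that
$16^\varepsilon\gamma<\theta^2\kappa$. Let $\beta$ and $\eta$ be as in Lemma \ref{lshift}, and let $L$ be
so large that this lemma applies. Fix an even $k\ge2$. For a continuous complex path $z$ put
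$$
F(z):=\frac1L\int_0^Lz_s^k\,ds .
$$
The process $\zeta:=X+i\tilde X$ satisfies $\BE\zeta_s\zeta_t=0$ and
$\BE\zeta_s\overline{\zeta_t}=2r(s-t)$. Wick's formula gives
$\BE\zeta_s^k\overline{\zeta_t}^{\,k}=k!\,2^kr(s-t)^k$, and hence $\BE|F(\zeta)|^2=2^kk!\,a_k$. With
$K:=(2^kk!\,a_k/\eta)^{1/2}$ we thus have $\BP(|F(\zeta)|>K)\le\eta$. By Lemma \ref{lshift},
$$
\frac1L\int_0^L\BP(|F(\beta r_t+\zeta)|>K)\,dt\le\varepsilon .
$$
For $|w|=1$ the process $w\zeta$ has the same law as $\zeta$. So we may replace $\zeta$ by $w\zeta$ in
this bound and average over the circle. By Fubini's theorem there are a time $t\in[0,L]$ and a
path $z$ such that the polynomial
$$
p(w):=F(\beta r_t+wz)
$$
satisfies $|p|\le K$ on the circle outside a set of measure at most $\varepsilon$. We have
$p(0)=\beta^ka_k(t)$. Lemmas \ref{ldouble} and \ref{lpol} therefore give
$\beta^ka_k/4\le4^{\varepsilon k}K$, that is,
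\begin{align}\label{moment}
a_k\le\frac{16}{\eta}\,k!\,\Big(\frac{2\cdot16^\varepsilon}{\beta^2}\Big)^k .
\end{align}
Neither $\eta$ nor the required size of $L$ depends on $k$. We now use $e^{|x|}\le2\cosh x$ and
$a_k(0)\le3a_k$ to obtain
$$
\frac1L\int_0^LL^{\gamma|r(t)|}dt\le2+6\sum_{k=2,4,\ldots}\frac{(\gamma\log L)^k}{k!}\,a_k
\le2+\frac{96}\eta\sum_{k\ge2}\Big(\frac{2\cdot16^\varepsilon\gamma\log L}{\beta^2}\Big)^k .
$$
The ratio of this geometric series tends to $16^\varepsilon\gamma/(\theta^2\kappa)<1$.\qed

\begin{lemma}\label{lquad}
We have $L^{-1}\int_0^L(r(t)\log L)^2dt\to0$.
\end{lemma}
{\sc Proof:} Let $\|\cdot\|$ and $\langle\cdot,\cdot\rangle$ refer to $L^2([0,L],ds/L)$ and put
$Q(x):=\|x\|^2-1$. The covariance operator of $X$ on this space has Hilbert--Schmidt norm
$a:=\sqrt{a_2}\le1$. Thus $\BE Q(X)=0$ and $\BE Q(X)^2=2a^2$. Let $t\in[0,L]$. By Lemma
\ref{ldouble}, $\|r_t\|^2\le3a^2$. Integration by parts gives
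$$
\|\dot r_t\|^2\le\frac2{\lambda L}\int_0^Lr'(s)^2ds
\le\frac2{\sqrt\lambda L}+\frac2L\int_0^L|r(s)|ds\le Ca,
$$
where we used that $a^2\ge1/(CL)$, because $r^2\ge1/2$ near the origin.

With $h:=br_t+R\dot r_t$ we have
\begin{align}\label{Qdec}
Q(X^{b,t})=\big(\|X^t\|^2-\BE\|X^t\|^2\big)+2\langle X^t,h\rangle+\|h\|^2-\|r_t\|^2-\|\dot r_t\|^2 .
\end{align}
Here $\BE R^2=2$, and $\int_0^L\langle r_t,\dot r_t\rangle dt=0$ since $rr'$ is odd. So \eqref{palm}
shows that
$$
\BE W_LQ(X)\ge(b^2-1)a^2 .
$$
The covariance operator of $X^t$ is dominated by that of $X$. Hence the first term in \eqref{Qdec}
has variance at most $2a^2$, and $\BE\langle X^t,h\rangle^2\le a\,\BE\|h\|^2$. Moreover,
$\BE\|h\|^4\le C(a+b^2a^2)^2$. By \eqref{palm} it follows that
$\BE W_LQ(X)^2\le C(a+b^2a^2)^2$. The Cauchy--Schwarz inequality now gives
$$
(b^2-1)a^2\le\BE(W_L-1)Q(X)\le\Delta_L^{1/2}\big(\BE(W_L+1)Q(X)^2\big)^{1/2}
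\le C\Delta_L^{1/2}(a+b^2a^2).
$$
As $\Delta_L\to0$, this forces $b^2a\to0$. Since $a_2(0)\le3a^2$, the lemma follows.\qed

\vspace{0.3cm}
{\sc Proof of Theorem \ref{tlln}:} Let $\tau$ be uniform on $[0,L]$ and $\gamma<\kappa$. By Lemma
\ref{lquad}, $L^{\gamma|r(\tau)|}\to1$ in probability. By Lemma \ref{lexp}, applied with a slightly
larger $\gamma$, these variables have bounded moments of some order greater than one. This proves
\eqref{strong}. Condition \eqref{Cg} follows, since $1\le t^{\gamma|r(t)|}\le L^{\gamma|r(t)|}$ for
$1\le t\le L$.\qed

\section{Asymptotics of high level crossings}

Let $\Pi$ be a unit rate Poisson process on $[0,\infty)$. We are concerned with the convergence
\begin{align}\label{weak}
M^b\dto\Pi\quad\text{as $b\to\infty$},
\end{align}
in the usual sense for point processes, see Chapter 16 of \cite{K02}. The main result of the
paper is the following.

\begin{theorem}\label{main}
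{\rm (i)} If \eqref{weak} holds, or if $M^b$ converges in distribution to any stationary compound
Poisson process of intensity $1$, then $\gamma_*\ge1$.

{\rm (ii)} If $\gamma_*>2$, then \eqref{weak} holds.

{\rm (iii)} For every $\gamma_0\in[1,2]$ there are two infinitely differentiable non-negative
correlation functions that tend to $0$ and have $\gamma_*=\gamma_0$, such that \eqref{weak} holds
for the first, while $\liminf_{b\to\infty}\BP(M^b(1)>0)=0$ for the second.
\end{theorem}

Part (i) covers in particular the geometrically compound Poisson limits of \cite{BL08}. The
second theorem of this section involves no rate of decay of $r$.

\begin{theorem}\label{tcox}
{\rm (i)} We have $\liminf_{b\to\infty}\BP(\nu(b)T(b)>s)\ge e^{-s}$ for all $s\ge0$.

{\rm (ii)} The convergence \eqref{weak} holds if and only if
\begin{align}\label{expo}
\lim_{b\to\infty}\BP(\nu(b)T(b)>s)=e^{-s},\quad s\ge0 .
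\end{align}

{\rm (iii)} If $r(t)\to0$ as $t\to\infty$, then every limit in distribution of $M^b$ along a
sequence $b\to\infty$ is a Cox process.
\end{theorem}

\begin{remark}\label{rgum}\rm
Put $c_L:=\sqrt{2\log L}$. By \eqref{rice} and monotonicity, \eqref{expo} is equivalent to the
classical Gumbel law
$$
\lim_{L\to\infty}\BP\Big(c_L\Big(\max_{0\le t\le L}X_t-c_L\Big)-\log\frac{\sqrt\lambda}{2\pi}\le x\Big)
=\exp[-e^{-x}],\quad x\in\R .
$$
So this law, too, requires $\gamma_*\ge1$. In particular it requires $r(t)\log t\to0$ outside a set
of density zero.
\end{remark}

For two large classes of correlation functions Scenario \ref{s3} does not occur.

\begin{corollary}\label{c1}
If $r(t)\log t$ is bounded on $[1,\infty)$, then \eqref{weak} is equivalent to
\begin{align}\label{ces}
\lim_{L\to\infty}\frac1L\int_1^L|r(t)|\log t\,dt=0 .
\end{align}
If $|r|$ is eventually non-increasing, then \eqref{weak} is equivalent to \eqref{berman}.
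\end{corollary}
{\sc Proof:} By Theorem \ref{main}(i) and $e^x-1\ge x$, \eqref{weak} always implies \eqref{ces}. In
the first case \eqref{ces} gives $\gamma_*=\infty$. In the second case, integrating over $[L/2,L]$
shows that \eqref{ces} implies \eqref{berman}, which again gives $\gamma_*=\infty$. Now apply Theorem
\ref{main}(ii).\qed

\vspace{0.3cm}
The proofs rest on two lemmas, which bound the probability of having no crossing from below and
from above. For the first we take $b>\sigma>0$ and represent the process as
$$
X=\theta Y+\frac\sigma bZ,\qquad\theta:=\sqrt{1-\sigma^2/b^2},
$$
where $Y$ and $Z$ are independent copies of $X$. The random measure
$\Lambda:=\BE[M^b(\cdot)\,|\,Y]$ has Lebesgue measure as its mean. We write $o_*(1)$ for any quantity
$\eta$, random or not, such that
$$
\lim_{\sigma\to\infty}\limsup_{\delta\to0}\limsup_{b\to\infty}\BE|\eta|=0 .
$$
Here $\delta$ is an auxiliary parameter that appears only in the next proof.

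\begin{lemma}\label{llow}
Let $U,V\subset[0,\infty)$ be disjoint finite unions of bounded intervals. Then
\begin{align}\label{low}
\BP(M^b(U\cup V)=0\,|\,Y)\ge\BP(M^b(U)=0\,|\,Y)\,e^{-\Lambda(V)}+o_*(1).
\end{align}
If $r(t)\to0$, then for every continuous $f\ge0$ with compact support
\begin{align}\label{lap}
\BE\exp\Big[-\int f\,dM^b\Big]=\BE\exp\Big[-\int(1-e^{-f})\,d\Lambda\Big]+o_*(1).
\end{align}
\end{lemma}
{\sc Proof:} Write $\nu:=\nu(b)$. Let $\delta>0$ be so small that $r<1$ on $(0,\delta]$ and
$4\sqrt\lambda\delta<1$. Put $I_j:=[j\delta,(j+1)\delta]$ and $Y^*_j:=\max_{I_j}Y$. Call $j$ a {\em peak}
if $Y_j^*>b-\sigma^2/b$, and consider the events
$$
A_j:=\Big\{\max_{I_j}X>b\Big\},\qquad
B_j:=\{\text{$j$ is a peak},\ \theta Y_j^*+\sigma Z_{j\delta}/b>b\}.
$$
Define $B_j^-$ like $B_j$, with $\min_{I_j}Z$ in place of $Z_{j\delta}$. Then
$B_j^-\subset A_j\cap B_j$.

Let $\zeta$ be a random variable with a fixed law, independent of $Y$. We have
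$(b-\sigma\zeta/b)/\theta=b+(\sigma^2/2-\sigma\zeta+o(1))/b$ and $\nu(b+y/b)/\nu\to e^{-y}$. So \eqref{pick}
and bounded convergence give
\begin{align}\label{4.6}
\lim_{b\to\infty}\frac{\BP(\text{$j$ is a peak},\ \theta Y_j^*+\sigma\zeta/b>b)}{\delta\nu}
=\BE\min\big\{e^{\sigma^2},e^{\sigma\zeta-\sigma^2/2}\big\}.
\end{align}
For $\zeta=g$ the right-hand side lies between $\BP(g\le\sigma/2)$ and $1$. Also
$\min_{I_0}Z\to Z_0$ as $\delta\to0$. Hence each of $\BP(A_j)$, $\BP(B_j)$, $\BP(B_j^-)$ and
$\BE N^b_+(I_j)$ equals $(1+o_*(1))\delta\nu$. Since
$\I_{A_j}\le N^b_+(I_j)+\I\{X_{j\delta}\ge b\}$, we conclude that
\begin{align}\label{4.7}
\BE|N^b_+(I_j)-\I_{B_j}|=o_*(1)\delta\nu .
\end{align}

Fix an $s$ such that $[0,s]$ contains $U$, $V$ and the support of $f$. From now on we only
consider indices $0\le j\le s/(\delta\nu)$. Let $J(U)$ be the set of $j$ with $\nu I_j\subset U$, and
let $p_j:=\BP(B_j|Y)$. By \eqref{4.7},
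\begin{align}\label{4.8}
M^b(U)=\sum_{j\in J(U)}\I_{B_j}+o_*(1),\qquad\Lambda(U)=\sum_{j\in J(U)}p_j+o_*(1),
\end{align}
and likewise for $V$. Taking $\zeta=\min\{g,g'\}\le(g+g')/2$ in \eqref{4.6} shows that
$\lim_{b}\BE p_j^2/(\delta\nu)\le e^{-\sigma^2/4}$. Therefore $\sum_jp_j^2=o_*(1)$, and
\begin{align}\label{4.9}
\prod_{j\in J(V)}(1-p_j)=e^{-\Lambda(V)}+o_*(1).
\end{align}

Let $\mathcal K$ be the set of peaks. It is determined by $Y$, and $\BE\card\mathcal K\to se^{\sigma^2}$
as $b\to\infty$. Suppose that $r((i-j)\delta)\le-2\sqrt\lambda\delta$. Then $Y_t+Y_{t'}$ has variance at
most $2(1-\sqrt\lambda\delta)$ for $t\in I_i$ and $t'\in I_j$. By the Borell--TIS inequality,
$$
\BP(i,j\in\mathcal K)\le\exp\Big[-\frac{(2b-C)^2}{4(1-\sqrt\lambda\delta)}\Big]=o(\nu^2)
\quad\text{as $b\to\infty$}.
$$
There are $O(\nu^{-2})$ pairs. So, with probability tending to one, all correlations of the vector
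$(Z_{j\delta})_{j\in\mathcal K}$, given $Y$, exceed $-2\sqrt\lambda\delta$.

Given $Y$, the event $B_j$ is empty for $j\notin\mathcal K$ and has the form $\{Z_{j\delta}>u_j\}$ for
$j\in\mathcal K$. We apply \eqref{comp}, taking for $\xi^0$ the vector of the $Z_{j\delta}$ with
$j\in\mathcal K\cap(J(U)\cup J(V))$. We obtain $\xi^1$ from it by replacing the coordinates in $J(V)$
by new independent variables. On the event just described this gives
$$
\BP\Big(\bigcap_{j\in J(U)\cup J(V)}B_j^c\,\Big|\,Y\Big)\ge
\BP\Big(\bigcap_{j\in J(U)}B_j^c\,\Big|\,Y\Big)\prod_{j\in J(V)}(1-p_j)
-\min\{1,C\delta(\card\mathcal K)^2\}.
$$
The last term is at most $\sqrt{C\delta}\card\mathcal K=o_*(1)$. As the counts in \eqref{4.8} are
integers, \eqref{low} follows from \eqref{4.8} and \eqref{4.9}.

Now assume that $r(t)\to0$. Then $r<1$ on $(0,\infty)$, since otherwise $r$ would be periodic. For
fixed $j\ge1$ we apply \eqref{pick} with $h=\delta$ and $h=(j+1)\delta$ and get
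$$
\BP(0,j\in\mathcal K)\le\sum_{i=0}^j\BP(i\in\mathcal K)-\BP\Big(\bigcup_{i=0}^j\{i\in\mathcal K\}\Big)=o(\nu).
$$
So the smallest distance between two peaks tends to infinity in probability. With probability
tending to one, the correlations of $(Z_{j\delta})_{j\in\mathcal K}$ thus lie in $[-\delta,\delta]$. As
the limit of $\BE\card\mathcal K$ does not depend on $\delta$, the conditional law of this vector is
within total variation distance $o_*(1)$ of the standard normal law. By \eqref{4.7} and the uniform
continuity of $f$, the left-hand side of \eqref{lap} therefore equals
$$
\BE\prod_j\big(1-p_j(1-e^{-f(j\delta\nu)})\big)+o_*(1).
$$
Using $\sum_jp_j^2=o_*(1)$ and \eqref{4.7} once more, we obtain \eqref{lap}.\qed

\vspace{0.3cm}
The upper bound is the classical comparison argument. We allow the process and the level to vary,
because this is needed in the Appendix. The function $\nu$ is still given by \eqref{rice}.

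\begin{lemma}\label{lup}
For each $b$ let $X^{(b)}$ be a continuous centred stationary Gaussian process with unit variance
and correlation function $\varrho_b$. Let $n\in\N$, $J\subset\{0,\ldots,n-1\}$ and
$u_i\in[b-1,b+1]$, $i\in J$, all depend on $b$, and put $u:=\min_iu_i$. Assume that, for every $h>0$,
\begin{gather}\label{H1}
\liminf_{b\to\infty,\,t\to0}\frac{2(1-\varrho_b(t))}{t^2}\ge\lambda,\qquad
\limsup_{b\to\infty}\sup_{t\ge h}|\varrho_b(t)|<1,\\
\label{H2}
\lim_{b\to\infty}nb^2\int_h^n|\varrho_b(t)|\exp\Big[-\frac{u^2}{1+|\varrho_b(t)|}\Big]dt=0 .
\end{gather}
If $\sum_{i\in J}\nu(u_i)\to s$, then
$$
\limsup_{b\to\infty}\BP\big(X^{(b)}\le u_i\text{ on $[i,i+1)$ for all $i\in J$}\big)\le e^{-s}.
$$
\end{lemma}
{\sc Proof:} Fix $\varepsilon\in(0,1)$ and put $\omega:=(1-\varepsilon)\sqrt\lambda$. By \eqref{H1} there is a
$\delta<\pi/\omega$ with $1/\delta\in\N$ such that $\varrho_b(t)\le\cos\omega t$ on $[0,\delta]$ for all large
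$b$. Cut the intervals $[i,i+1)$, $i\in J$, into pieces of length $\delta$, and remove a final segment
of length $h:=\varepsilon\delta$ from each piece. In each shortened piece keep only the points of a
lattice with span $q:=\varepsilon/b$.

On a single piece we use Slepian's inequality to compare $X^{(b)}$ with the Gaussian process
$R\cos(\omega t-\Theta)$, where $\Theta$ is an independent uniform angle. The lattice points span an
interval of length at least $\delta-h-2q$. So, for large $b$, the probability that $X^{(b)}$ exceeds
$u_i$ at one of them is at least
$$
\frac{\omega(\delta-h-2q)}{2\pi}\exp\Big[-\frac{u_i^2}{2\cos^2(\omega q/2)}\Big]
\ge c_\varepsilon\delta\nu(u_i),\qquad c_\varepsilon:=(1-\varepsilon)^3e^{-\lambda\varepsilon^2}.
$$
If the pieces were independent, the probability of no exceedance would be at most
$\exp[-c_\varepsilon\sum_i\nu(u_i)]$.

The error made by treating the pieces as independent is bounded by \eqref{comp}. We choose the
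offsets of the lattices independently and uniformly. Points in different pieces are at least $h$
apart, so by \eqref{H1} the mean of the error bound is at most
$$
Cq^{-2}n\int_h^n|\varrho_b(t)|\exp\Big[-\frac{u^2}{1+|\varrho_b(t)|}\Big]dt .
$$
This tends to $0$ by \eqref{H2}. Finally we let $\varepsilon\to0$.\qed

\vspace{0.3cm}
{\sc Proof of Theorem \ref{tcox}:} Take $U=\emptyset$ in \eqref{low}. Then
\begin{align}\label{4.12}
\BP(M^b(V)=0)\ge\BE e^{-\Lambda(V)}+o_*(1)\ge e^{-|V|}+o_*(1)
\end{align}
by Jensen's inequality. The left-hand side does not depend on $\sigma$, so (i) follows from
\eqref{void}.

By \eqref{void}, \eqref{weak} implies \eqref{expo}. Conversely, assume \eqref{expo}. Then \eqref{4.12}
gives $\BE e^{-\Lambda([0,s])}=e^{-s}+o_*(1)$, while $\BE\Lambda([0,s])=s$. For some $c>0$ depending on
$s$,
$$
e^{-x}-e^{-s}+e^{-s}(x-s)\ge c\min\{|x-s|,|x-s|^2\},\quad x\ge0 .
$$
It follows that $\Lambda([0,s])=s+o_*(1)$ for every $s$. Hence $\Lambda(V)=|V|+o_*(1)$ for every finite
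union $V$ of bounded intervals. Let $U\subset[0,s]$ be such a union, and apply \eqref{low} with
$V:=[0,s]\setminus U$. Taking expectations, we get
$$
e^{-s}\ge e^{-(s-|U|)}\limsup_{b\to\infty}\BP(M^b(U)=0).
$$
Together with \eqref{4.12} this shows that $\BP(M^b(U)=0)\to e^{-|U|}$. As $\BE M^b(U)=|U|$,
Kallenberg's criterion (Theorem A.1 in \cite{LLR83}) yields \eqref{weak}.

For (iii), let $M^b\dto M$ along some sequence. Random measures whose means are dominated by Lebesgue
measure form a tight family, and their limits have the same property. So for each $\sigma\in\N$ the
measures $\Lambda$ have a limit $\Lambda_\sigma$ along a subsequence, and the $\Lambda_\sigma$ have a limit
$\Lambda_\infty$ along a sequence $\sigma\to\infty$. By \eqref{lap}, $M$ has the Laplace functional of the
Cox process directed by $\Lambda_\infty$.\qed

\vspace{0.3cm}
{\sc Proof of Theorem \ref{main}:} (i) Let $M$ be the limit. For $n\in\N$ and large $L$ define
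$b>0$ by $\nu(b)L=n$. Then $W_L=M^b(n)/n$, and
$$
\lim_{L\to\infty}\BE(1-W_L)^+=\BE(1-M(n)/n)^+ .
$$
The right-hand side tends to $0$ as $n\to\infty$, by the law of large numbers. So we can let
$n=n(L)\le\log L$ grow so slowly that $\BE|W_L-1|=2\BE(1-W_L)^+\to0$. Since
$b\sim\sqrt{2\log L}$, Theorem \ref{tlln} applies with $\kappa=1$.

(ii) Assume \eqref{Cg} with some $\gamma>2$. Then $\limsup_{t\to\infty}|r(t)|\le1/\gamma$. Otherwise, by
uniform continuity, there would be an $\varepsilon>0$ and arbitrarily remote intervals of fixed length
on which the integrand in \eqref{Cg} exceeds $t^{1+\varepsilon}$. In particular $r$ is not periodic, so
$|r|<1$ on $(0,\infty)$. Thus \eqref{H1} holds for $\varrho_b=r$.

Fix $s>0$ and take $n:=\lfloor s/\nu(b)\rfloor$, $J:=\{0,\ldots,n-1\}$ and $u_i:=b$. The expression in
\eqref{H2} is at most
\begin{align}\label{4.13}
\frac Cn\int_h^n|r(t)|\,(\log n)\,n^{2|r(t)|/(1+|r(t)|)}dt .
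\end{align}
There is a $\rho<1$ such that $2|r|/(1+|r|)\le\rho$ on $[h,\infty)$. For $0<c<1-\rho$ the range
$t\le n^c$ contributes $o(1)$ to \eqref{4.13}. For $n^c<t\le n$ the integrand is at most
$$
c^{-1}|r(t)|(\log t)\,t^{2|r(t)|}(n/t)^\rho\le C\phi(t)(n/t)^\rho,\qquad\phi(t):=t^{\gamma|r(t)|}-1 .
$$
By \eqref{Cg}, $\int_1^t\phi=o(t)$, and integration by parts gives
$\int_1^n\phi(t)t^{-\rho}dt=o(n^{1-\rho})$. So \eqref{H2} holds. Lemma \ref{lup} and Theorem
\ref{tcox}(i) now yield \eqref{expo}, and hence \eqref{weak}.

Part (iii) is proved in the Appendix.\qed

\section{Appendix}

We construct the processes of Theorem \ref{main}(iii). Let $\chi\ge0$ be an infinitely
differentiable correlation function that vanishes outside $(-1,1)$, for instance the normalized
convolution square of a smooth even bump. For integers $m\ge2$ the periodic function
$$
\psi_m(t):=\sum_{n\in\Z}\chi(t-nm)
$$
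has non-negative Fourier coefficients and $\psi_m(0)=1$. So it is a correlation function too.

Fix $\gamma_0\in[1,2]$. For large $j$ put $\varepsilon_j:=j^{-1/4}$, let $\gamma_j$ be the point of
$[1+\varepsilon_j,2-\varepsilon_j]$ nearest to $\gamma_0$, and set
$$
S_j:=\exp[e^{j^2}],\qquad v_j:=\frac j{\gamma_j\log S_j},\qquad\ell_j:=\lceil e^j\rceil .
$$
We consider two choices of integers $k_j$ and $m_j$:
\begin{align}\label{exA}
k_j&=1,\quad m_j=j\ell_j,\\
\label{exB}
k_j&=\ell_j,\quad m_j=\ell_j^2 .
\end{align}
In both cases we take $j_0\ge16$ so large that $v_0:=1-\sum_{j\ge j_0}k_jv_j\ge1/2$, and we define
\begin{align}\label{rex}
r(t):=v_0\chi(t)+\sum_{j\ge j_0}v_j\,\chi(t/S_j)\sum_{i=0}^{k_j-1}\psi_{m_j}(t/m_j^i).
\end{align}
This series and all its derivatives converge uniformly. Hence $r$ is a smooth non-negative
correlation function that tends to $0$. We note that
\begin{align}\label{future}
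\log S_j\sum_{l>j}k_lv_l=O(je^{-j}).
\end{align}

For given $j$ let $d_i(t):=\lfloor t/m_j^i\rfloor\bmod m_j$, $0\le i<k_j$, be the digits of $t\ge0$ in
base $m_j$. They have the common period $P_j:=m_j^{k_j}=o(S_{j-1})$. They are independent and uniform
when $t$ is uniform on a period. Also, $\psi_{m_j}(t/m_j^i)=0$ unless $d_i(t)\in\{0,m_j-1\}$.

\begin{lemma}\label{lgamma}
For both choices we have $\gamma_*=\gamma_0$.
\end{lemma}
{\sc Proof:} In both cases $m_j/k_j=e^{j+o(j)}$. Let $\gamma<\gamma_0$, and let $n_j(t)$ be the number of
$i<k_j$ with $d_i(t)\in\{0,m_j-1\}$. On $[S_{j-1},S_j]$ the terms of \eqref{rex} with index less than
$j$ vanish. So \eqref{future} gives there
$$
t^{\gamma r(t)}\le(1+o(1))\exp[\gamma jn_j(t)/\gamma_j]\quad\text{as $j\to\infty$}.
$$
The exponential is at least $1$ and has period $P_j$. Its mean is at most
$(1+2e^{\gamma j/\gamma_j}/m_j)^{k_j}$, which tends to $1$. Therefore
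$\int_{S_{j-1}}^x(t^{\gamma r(t)}-1)dt=o(x)$ uniformly in $x\in[S_{j-1},S_j]$. Since $S_j$ grows faster
than geometrically, summing over $j$ gives \eqref{Cg}.

Now let $\gamma>\gamma_0$. Choose $c\in(0,1)$ so small that
$\gamma':=\gamma\min_{[0,c]}\chi^2>\gamma_0$. The set $E_i$ of all $t$ with $t/m_j^i\in[0,c]+m_j\Z$ has
density $c/m_j$ and lies in $\{d_i=0\}$. So the union of the $E_i$, $i<k_j$, has density at least
$ck_j/m_j-(k_j/m_j)^2=e^{-j+o(j)}$. For $t\in[cS_j/2,cS_j]$ in this union,
$t^{\gamma r(t)}\ge\exp[(\gamma'/\gamma_0+o(1))j]$. Hence the average in \eqref{Cg} tends to infinity
along $L=cS_j$.\qed

\begin{proposition}\label{pA}
For the choice \eqref{exA} the convergence \eqref{weak} holds.
\end{proposition}
{\sc Proof:} Fix $s>0$ and put $n:=\lfloor s/\nu(b)\rfloor$. By Theorem \ref{tcox} it is enough to show
that
\begin{align}\label{5.5}
\limsup_{b\to\infty}\BP(X\le b\text{ on }[0,n))\le e^{-s}.
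\end{align}
Put $p_j:=1+\varepsilon_j/3$ and define $j=j(b)$ by $S_{j-1}^{p_{j-1}}<n\le S_j^{p_j}$. Let
$\bar v:=\sum_{l\ge j}v_l$. Write the sum of the terms in \eqref{rex} with index less than $j$ as
$(1-\bar v)\varrho_b$, and let $X^{(b)}$ have the correlation function $\varrho_b$.

Let $J$ be the set of $i\in\{0,\ldots,n-1\}$ such that $j$ does not divide $i+1$. Give $i\in J$ the
{\em colour} $c(i):=\lfloor i/j\rfloor\bmod\ell_j$. Each colour is used $(1+o(1))n/\ell_j$ times. If
$t\in[i,i+1)$ and $t'\in[i',i'+1)$, where $i,i'\in J$ have different colours, then
$\psi_{m_j}(t-t')=0$. Hence the process
$$
\sqrt{1-\bar v}\,X^{(b)}_t+\sqrt{v_j}\,g_{c(i)}+\sqrt{\bar v-v_j}\,g,\qquad t\in[i,i+1),\ i\in J,
$$
has unit variance, and its covariances are at least those of $X$. By Slepian's inequality, the
probability in \eqref{5.5} is at most $\BP(X^{(b)}\le u_i\text{ on $[i,i+1)$ for all $i\in J$})$, where
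$$
u_i:=\big(b-\sqrt{v_j}\,g_{c(i)}-\sqrt{\bar v-v_j}\,g\big)/\sqrt{1-\bar v}.
$$

Put $\mu:=b\sqrt{v_j}$. Since $b^2=2\log n+O(1)$, we have $\mu^2\le2p_jj/(1+\varepsilon_j)+o(1)$. With
probability tending to one, $|g|$ and all $|g_c|$, $c<\ell_j$, are at most $j$. On this event
\eqref{future} and $\bar v=O(je^{-j^2})$ give, uniformly in $i$,
$$
u_i=b+o(1),\qquad\nu(u_i)=\nu(b)\exp[\mu g_{c(i)}-\mu^2/2+o(1)].
$$
For independent centred variables and $1\le p\le2$, the inequality of von Bahr and Esseen \cite{BE65}
states that $\BE|\sum\eta_c|^p\le2\sum\BE|\eta_c|^p$. With $p=p_j$ it gives
$$
\BE\Big|\frac1{\ell_j}\sum_{c<\ell_j}e^{\mu g_c-\mu^2/2}-1\Big|^p
\le C\exp\big[(p-1)(p\mu^2/2-j)\big]\le C\exp[-\varepsilon_j^2j/10]\to0 .
$$
Therefore $\sum_{i\in J}\nu(u_i)\to s$ in probability. We obtain \eqref{5.5} by applying Lemma
\ref{lup} conditionally on $g$ and the $g_c$, once we have checked \eqref{H1}, and \eqref{H2} with
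$u=b-1$.

Condition \eqref{H1} follows from $1-\varrho_b(t)\ge1-r(t)-C\bar vt^2$ and
$0\le\varrho_b\le r/(1-\bar v)$. Turning to \eqref{H2}, let $\rho<1$ bound $\varrho_b$ on $[h,\infty)$ for
large $b$. Since $S_{j-2}=n^{o(1)}$, the range $[h,S_{j-2}]$ contributes at most
$n^{1-2/(1+\rho)+o(1)}$, which tends to $0$. Beyond $S_{j-2}$ we have $\varrho_b\le2v_{j-1}$, and
$\varrho_b$ vanishes beyond $S_{j-1}\le n^{1/p_j}$. So the remaining range contributes at most
$$
n^{1+1/p_j}\,b^2\exp[-(b-1)^2(1-2v_{j-1})]\le Cb^2\exp[-\varepsilon_jb^2/10+2b+2v_{j-1}b^2].
$$
This tends to $0$, because $1/b$ and $v_{j-1}$ are $o(\varepsilon_j)$.\qed

\begin{proposition}\label{pB}
For the choice \eqref{exB} we have $\liminf_{b\to\infty}\BP(M^b(1)>0)=0$.
\end{proposition}
{\sc Proof:} We let $j\to\infty$ and drop the index from $k_j$, $m_j$ and $\varepsilon_j$. Put $L:=S_j/j$
and define $b>0$ by $\nu(b)L=1$. Write $X$ as $\sqrt{v_j}\sum_{i<k}Y^{(i)}$ plus an independent
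remainder, where the $Y^{(i)}$ are independent and have the correlation functions
$\chi(t/S_j)\psi_m(t/m^i)$. The $km$ variables
$$
\xi_{il}:=Y^{(i)}(lm^i),\quad0\le i<k,\ 0\le l<m,
$$
are independent and standard normal, and
$$
\mu_{il}(t):=b\,\BE\xi_{il}X_t=b\sqrt{v_j}\,\chi((t-lm^i)/S_j)\,\psi_m(t/m^i-l)\ge0 .
$$

Let $\mu:=\sqrt{(1+\varepsilon/3)j}$. Suppose that $t\in[0,L]$, $1\le i<k$ and
$d_{i-1}(t)+1\le\varepsilon m$. Then the fractional part of $t/m^i$ is at most $\varepsilon$. Since
$\chi(x)\ge1-Cx^2$, we get for $l=d_i(t)$ and large $j$ that
$$
\mu_{il}(t)^2\ge(1-C\varepsilon^2)\frac{2j}{2-\varepsilon}\ge\mu^2 .
$$
Call $t$ {\em good} if $\mu_{il}(t)\ge\mu$ for at least $\varepsilon k/2$ pairs $(i,l)$. As the digits are
independent and $\varepsilon k\to\infty$, the good times fill a proportion $1-o(1)$ of $[0,L]$.

For an array $x=(x_{il})$ let $H(x)$ be the number of entries exceeding $2\mu$. Put
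$$
H_0:=km\,\BP(g>2\mu),\qquad D:=\frac{\varepsilon k}2\,\BP(\mu<g\le2\mu).
$$
Then $H_0\le Ce^{3j-2\mu^2}$ and $D\ge\varepsilon e^{j-\mu^2/2}/(C\mu)$. Hence $D\to\infty$ and
$$
H_0/D^2\le Cj^{3/2}e^{-\varepsilon j/3}\to0 .
$$
The variable $H(\xi)$ has mean $H_0$ and variance at most $H_0$. So the set
$A:=\{x:H(x)>H_0+D/2\}$ satisfies $\BP(\xi\in A)\to0$. For a good $t$ consider the array
$\xi(t):=(\xi_{il}+\mu_{il}(t))$. The variable $H(\xi(t))$ has mean $H_0+D_t$ with $D_t\ge D$, and its
variance is at most its mean. By Chebyshev's inequality,
$$
\BP(\xi(t)\notin A)\le4(H_0+D_t)/D_t^2\le4H_0/D^2+4/D\to0 .
$$

Each entry of the array $\xi^{b,t}$ of Proposition \ref{pslep} differs from that of $\xi(t)$ by at most
$C\sqrt{v_j}\,(|X_t|+|R-\dot X_t|)$. Therefore
$$
\BP\big(H(\xi^{b,t})\ne H(\xi(t))\big)\le\BP(|X_0|+|R-\dot X_0|>j)+Ckmj\sqrt{v_j}\to0 .
$$
We conclude from \eqref{palm} that
$$
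\BP(M^b(1)>0)\le\BP(\xi\in A)+\BE N^b_+(L)\I\{\xi\notin A\}
=\BP(\xi\in A)+\frac1L\int_0^L\BP(\xi^{b,t}\notin A)\,dt\to0 .
$$
This proves the proposition and completes the proof of Theorem \ref{main}.\qed

\end{document}
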